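# The algebraic boundary of matrices of nonnegative rank four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubjas, Robeva and Sturmfels determined the algebraic boundary of the set of $m\times n$ matrices of nonnegative rank at most three. We determine it for nonnegative rank four. Its irreducible components are indexed by zero patterns that satisfy explicit conditions on the graph of a cube. For $m,n\ge 11$ we obtain the exact list of components and their number. For smaller sizes the list still contains every component. We also show that their theorem on rational factorizations fails in rank four.

## 1. Introduction

Suppose two discrete random variables become independent given a hidden variable with $r$ states. Their joint distribution is then a product $P=AB$ of nonnegative matrices of sizes $m\times r$ and $r\times n$. These products form a semialgebraic subset of the variety of matrices of rank $\le r$. Maximum likelihood estimates often land on its boundary [6, Table 1]. Exact inference therefore requires the irreducible components of the *algebraic boundary*, the Zariski closure of that boundary.

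For $r=3$ these were found by Kubjas, Robeva and Sturmfels [6, Theorem 6.1], building on Mond, Smith and van Straten [7]. There are $mn+36\binom m3\binom n4+36\binom m4\binom n3$ components, and the nontrivial ones are parametrized by factorizations with seven zeros. Eggermont, Horobeţ and Kubjas [4] computed their ideals.

For $r\ge4$ the boundary has remained unknown. The closest work is that of Krone and Kubjas [5]. They showed that an infinitesimally rigid factorization has at least $r^2-r+1$ zeros, gave further necessary conditions on its zero pattern, and realized the resulting patterns for $5\times5$ matrices of rank four. They also found boundary matrices whose factorizations are not infinitesimally rigid, or not even locally rigid.

This paper treats $r=4$. For $m,n\ge11$, the number of irreducible components is
$$mn+\sum_{a,b}N_{ab}\binom ma\binom nb, \tag{1.1}$$
where the nonzero coefficients $N_{ab}=N_{ba}$ appear in Table 1. Unlike in rank three, the number of zeros varies, from ten to thirteen. Some components are branch loci rather than images of coordinate subspaces, and different patterns can give the same component.

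**Table 1.** Coefficients in (1.1).

| $(a,b)$ | $N_{ab}$ | $(a,b)$ | $N_{ab}$ |
|---|---:|---|---:|
| (4,3) | 36 | (9,4) | 90,720 |
| (5,3) | 180 | (5,5) | 187,800 |
| (4,4) | 1,440 | (6,5) | 662,400 |
| (5,4) | 19,680 | (7,5) | 768,600 |
| (6,4) | 94,080 | (8,5) | 260,400 |
| (7,4) | 241,920 | (6,6) | 990,900 |
| (8,4) | 264,600 | (7,6) | 378,000 |

Section 2 states the main result, Theorem 2.4. Section 3 reduces it to a second-order condition on solutions of the EM fixed point equations of [6]. Section 4 decides that condition for every zero pattern, and Section 5 counts the components. In Section 6 we construct a rational matrix of nonnegative rank four with no rational nonnegative factorization of size four, which solves a problem of Shitov [9]. Lemmas and propositions are proved in Appendix A.

Two questions stay open. For $5\le\min(m,n)\le10$ we do not prove that every listed variety occurs, so (1.1) is only an upper bound there. We do not treat $r\ge5$.

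## 2. Model geometry

Fix $m,n\ge5$. Let $\mathcal V$ be the set of real $m\times n$ matrices of rank $\le4$, of dimension $N=4(m+n)-16$. Let $\mathcal M\subset\mathcal V$ be the matrices of nonnegative rank $\le 4$. We work with these cones and do not normalize the sum of the entries. Write $\partial\mathcal M$ for the boundary of $\mathcal M$ in $\mathcal V$, and $\overline{\partial\mathcal M}$ for its complex Zariski closure. All factorizations have size four.

**Lemma 2.1.** *A matrix of rank four is interior to $\mathcal M$ if and only if it has a strictly positive factorization. Every component of $\overline{\partial\mathcal M}$ has dimension $N-1$. The $mn$ hypersurfaces $\{p_{ij}=0\}$ are components.*

We call these $mn$ components *trivial*. A *pattern* $Z$ consists of subsets $S_1,\dots,S_m,T_1,\dots,T_n$ of $[4]$, and $|Z|$ is the sum of their sizes. Let $L_Z$ be the space of pairs $(A,B)$ in which row $a_i$ of $A$ vanishes on $S_i$ and column $b_j$ of $B$ vanishes on $T_j$.

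A *$Z$-stress* of $(A,B)\in L_Z$ is a pair $(X,Y)$ of the same format, with rows $x_i$ supported on $S_i$ and columns $y_j$ supported on $T_j$, such that
$$\Omega:=A^TX=YB^T. \tag{2.1}$$
Its entries are called *multipliers*. Let $\Lambda_Z$ be the set of such quadruples $(A,B,X,Y)$ in which every entry not required to vanish is positive. Let $H_Z$ be the Zariski closure of the set of products $AB$ arising from $\Lambda_Z$.

We draw patterns on a cube with vertices $\rho_1,\dots,\rho_4,c_1,\dots,c_4$. The off-diagonal position $(k,l)$ is the edge from $\rho_k$ to $c_l$. The six faces are the blocks $U\times U^c$ with $|U|=2$.

The nonempty $S_i$ and $T_j$ are the *pieces* of $Z$, with *vectors* $a_i$ and $b_j$. The piece $S_i$ sits at the vertices $c_l$, $l\in S_i$, and *covers* the edges $S_i^c\times S_i$. The piece $T_j$ sits at the $\rho_k$, $k\in T_j$, and covers $T_j\times T_j^c$. Pieces of size one and two are *singles* and *doubles*. A double *joins* its two vertices. We abbreviate $\{1,2\}$ to $12$.

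The *degree* of a vertex is the number of pieces at it. This is the number of zeros in the corresponding column of $A$ or row of $B$. A vertex is *heavy* if its degree is at least two.

A nonempty pattern is *balanced* if all pieces are singles or doubles, no union $S_i\cup T_j$ equals $[4]$, and the pieces of $A$ cover the same edge set $E$ as those of $B$.

**Lemma 2.2.** *Up to permuting $[4]$ and transposing, a balanced pattern has one of four types.*

- *Type I: $E$ contains all twelve edges.*
- *Type II: only $(1,2)$ is missing. All pieces at $c_2$ and $\rho_1$ equal $12$.*
- *Type III: only $(1,2)$ and $(2,1)$ are missing. All pieces at $c_1,c_2,\rho_1,\rho_2$ equal $12$.*
- *Type IV: the three edges at $c_4$ are missing. The distinct pieces are $1,2,3$ in $A$, and $14,24,34$ and possibly $4$ in $B$.*

*In types II and III, each of $c_3,c_4,\rho_3,\rho_4$ carries a single.*

**Definition 2.3.** A balanced pattern is *admissible* if all degrees are at most three, $|Z|\le|E|+1$, and the condition for its type holds:

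- I. No two adjacent vertices have degree three. There are at least three heavy vertices, not all on one face. If there are exactly three, and they are pairwise joined by doubles, then $|Z|=13$.
- II. Some vertex other than $c_1$ and $\rho_2$ is heavy.
- III. Each of the faces $12\times34$ and $34\times12$ has a heavy vertex.
- IV. $|Z|=10$.

**Theorem 2.4.** *For $m,n\ge5$, every nontrivial irreducible component of $\overline{\partial\mathcal M}$ equals $H_Z$ for an admissible pattern $Z$. For $m,n\ge11$, every such $H_Z$ is an irreducible component, and the total number of components is* (1.1).

**Example 2.5.** The pieces $1,1,2,3$ in $A$ and $14,24,34$ in $B$ form an admissible pattern with ten zeros. On its component, a $4\times3$ submatrix satisfies the sextic equation from rank three [6, Section 6]. The pieces $12,1,2,3,4$ in $A$ and $1,1,2,3,4$ in $B$ form an admissible pattern of type I with only eleven zeros.

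## 3. Fixed points and stresses

An *equilibrium* is a quadruple of nonnegative matrices satisfying (2.1) and $A\star X=0$, $B\star Y=0$, where $\star$ is the entrywise product. For $X=RB^T$ and $Y=A^TR$ these are the EM fixed point equations of [6, Theorem 3.5], with signs added. The group $GL_4$ acts on solutions of (2.1) by
$$(A,B,X,Y)\mapsto(AG,\;G^{-1}B,\;XG^{-T},\;G^TY). \tag{3.1}$$

**Lemma 3.1.** *Consider an equilibrium with $AB>0$ and $\Omega\ne0$.*

1. *If $x_i\ne0$, then $a_i$ has at least two nonzero entries, and likewise for $y_j$ and $b_j$. At most one column of $\Omega$ has fewer than two nonzero entries.*
2. *The entries of $A^TX-YB^T$ indexed by $\operatorname{supp}\Omega$ have independent differentials with respect to the nonzero entries of $(A,B,X,Y)$.*

Thus, for balanced $Z$, the set $\Lambda_Z$ is empty or a manifold of dimension $4(m+n)-|E|$. Let $\mathbb R^E$ be the $4\times4$ matrices supported on $E$, and let $\mathfrak g$ be those vanishing on $E$. The latter are the matrices preserving every subspace $\mathbb R^{S_i}$. So $\mathfrak g$ is an algebra, and its invertible elements preserve $L_Z$.

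At a point of $\Lambda_Z$, consider the linear map
$$\mathbb R^E\to\mathbb R^{|Z|},\qquad D\mapsto(AD,-DB)|_Z. \tag{3.2}$$
Let $K$ be its kernel. Its image is the orthogonal complement of the $Z$-stresses. Hence the stress is unique up to scale if and only if $\dim K=|E|+1-|Z|$. Put
$$Q(D)=\langle\Omega,D^2\rangle=\sum_{p=1}^4Q_p(D),\qquad Q_p(D)=\sum_{k,l}\Omega_{kl}D_{kp}D_{pl}.$$
The point is *stable* if its stress is unique up to scale and $Q$ is negative definite on $K$. This is an open condition.

The map (3.2) is the one studied in [5]. The condition on $Q$ is the usual second-order optimality condition, analogous to prestress stability of frameworks [3].

**Proposition 3.2.** *Let $H$ be a nontrivial component of $\overline{\partial\mathcal M}$. For some balanced $Z$, there is an open set of stable points in $\Lambda_Z$ whose products form a Zariski dense subset of $H$.*

For the converse we add rows and columns that rule out distant factorizations. This device is taken from [1, 5, 9].

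**Lemma 3.3.** *Let $Z$ be balanced, and take a point of $\Lambda_Z$ where $Q$ is negative definite on $K$. Suppose $s$ rows of $A$ and $s$ columns of $B$ have no zeros, where $s=2$ in type I and $s=4$ otherwise. These can be replaced by unit vectors so that the following holds at all points of $\Lambda_Z$ near the resulting quadruple. The matrix $AB$ has rank four, and up to permutation each of its nonnegative factorizations is $(AG,G^{-1}B)$ with $G\in\mathfrak g$.*

## 4. Stable zero patterns

**Theorem 4.1.** *A balanced pattern has a stable point if and only if it is admissible.*

Write $D_v$ and $\Omega_v$ for column $l$ if $v=c_l$, and for row $k$ if $v=\rho_k$. Then $D\in K$ means that each $D_v$ is orthogonal to the vectors of the pieces at $v$.

Since $\Omega_v$ is a positive combination of those vectors, $F=\Omega\star D$ is a *circulation*: its row and column sums vanish. There remain $\varepsilon(v)=\deg(v)-1$ *extra conditions* at each vertex that meets $E$. Circulations form a space of dimension $5,4,3,3$ in types I–IV. The stress is unique exactly when the extra conditions are independent on that space.

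In type II the circulations are
$$F=\begin{pmatrix}0&0&s'&-s'\\-f-g&0&f'&g'\\f&s&0&-f-s\\g&-s&s-g&0\end{pmatrix},\qquad f'+g'=f+g,\quad s'=g-s-f'. \tag{4.1}$$
Type III is the case $f+g=0$.

**Lemma 4.2.** *If $Z$ is admissible, then $\Lambda_Z$ is nonempty, its Zariski closure is irreducible, and its general point has a unique stress up to scale.*

*Proof of Theorem 4.1.* **Necessity.** Independence of the extra conditions gives $|Z|\le|E|+1$ and degrees at most three. It also excludes adjacent vertices of degree three in type I, since both would force their common edge to vanish.

Each cycle in $E$ carries an alternating circulation. If the cycle has no heavy vertex, the corresponding $D$ lies in $K$. Three kinds of cycles contradict stability:

- A face gives $D^2=0$, so $Q=0$.
- The hexagon avoiding $c_p$ and $\rho_p$ gives $Q>0$. Here $D$ is positive on one directed triangle of $[4]\setminus p$ and negative on its reverse.
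- In type II, the circulation (4.1) with $f=g=f'=g'=0$ and $s=1$ avoids $c_1,\rho_2$. As $\Omega_{12}=0$, the sum $Q$ has four nonzero terms, all positive.

This yields all of Definition 2.3 except the last clause for type I.

Suppose that clause fails. Then the heavy vertices are, say, $c_1,c_2,c_3$, they are pairwise joined, and $c_1,c_2$ have degree two. Rescale so that the three doubles have vectors $e_k+e_4$. Put $s=\Omega_{42}$, $t=-\Omega_{41}$ and $u_k=\Omega_{k1}s+\Omega_{k2}t$. Let the first three columns of $D$ be $s(0,-1,-1,1)$, $t(-1,0,-1,1)$ and $0$, and let $D_{k4}=u_k/\Omega_{k4}$ for $k\le3$. Then $D\in K$, and
$$Q(D)=-st\,(\Omega_{14}+\Omega_{24}+\Omega_{34})\Big(\frac{\Omega_{12}}{\Omega_{14}}+\frac{\Omega_{21}}{\Omega_{24}}\Big)+\sum_{k\le3}\frac{u_k^2}{\Omega_{k4}}>0.$$

**Sufficiency.** If $|Z|=|E|+1$, Lemma 4.2 gives a point with $K=0$. So assume $|Z|\le|E|$.

A *weak point* is an equilibrium with $AB>0$ and $\operatorname{supp}\Omega=E$ in which $(A,B)\in L_Z$ and $(X,Y)$ is a $Z$-stress. Every weak point is a limit of points of $\Lambda_Z$. Indeed, make its unwanted zeros slightly positive, and restore (2.1) by Lemma 3.1(2) and the implicit function theorem. It therefore suffices to find a stable weak point. We use three operations.

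- *Scaling.* Replace $A,Y,D$ by $A\operatorname{diag}(\lambda)$, $\operatorname{diag}(\lambda)Y$, $\operatorname{diag}(\lambda)^{-1}D$, where $\lambda>0$. This turns $Q$ into $\sum_pQ_p/\lambda_p$. So we only need some nonnegative combination of the $Q_p$ to be negative definite on $K$.
- *Splitting.* Replace a double by two singles with the same vector. If $E$ is unchanged, so are $\Omega$ and $K$.
- *Adding.* Add to $Z$ a zero of $A$ or $B$, possibly in a new row or column, with multiplier $0$. If the new condition is nonzero on $K$, the stress stays unique.

Each example below lists some pieces with their vectors, the matrix $\Omega$, and the general element $D$ of $K$. Wherever $\Omega_v$ is not a nonnegative combination of the listed vectors at $v$, we include a single with vector $\Omega_v$ and give the listed pieces multiplier $0$ at $v$.

**(E1)** In $A$, take $13:(0,1,0,1)$ and $23:(1,0,0,1)$.
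$$\Omega=\begin{pmatrix}0&5&1&1\\3&0&1&1\\1&1&0&1\\2&2&2&0\end{pmatrix},\quad D=\begin{pmatrix}0&-t&s+t&4t-s\\-s&0&s+t&2s-t\\s&3t&0&-s-3t\\s&t&-s-t&0\end{pmatrix}.$$
Here $5Q_2+Q_3=-(s-t)^2-t^2$.

**(E2)** In $A$, take $12:(0,0,1,1)$. In $B$, take $1:(0,0,1,1)$ and $1:(0,9,1,0)$.
$$\Omega=\begin{pmatrix}0&9&2&1\\9&0&1&1\\1&1&0&1\\2&2&1&0\end{pmatrix},\quad D=\begin{pmatrix}0&t/9&-t&t\\s/9&0&-2s&s\\s&t&0&-s-t\\-s&-t&2s+2t&0\end{pmatrix}.$$
Here $Q_4=-2s^2-4(s-t)^2$.

**(E3)** In $A$, take $23:(1,0,0,1)$, $13:(0,1,0,1)$ and $12:(0,0,1,1)$.
$$\Omega=\begin{pmatrix}0&3&1&1\\1&0&1&1\\1&1&0&1\\2&4&2&0\end{pmatrix},\quad D=\begin{pmatrix}0&-t&s+2t&t-s\\-s&0&s+2t&-2t\\-s&-t&0&s+t\\s&t&-s-2t&0\end{pmatrix}.$$
Here $Q_1=3s(s-t)$.

**(E4)** Let $\pi e_l=e_{l+1}$, with indices modulo $4$. In $A$, take the four doubles $\{l,l+1\}:2e_{l+2}+e_{l+3}$. For $\Omega=6\pi+5\pi^2+\pi^3$ we get $D=s(\pi-2\pi^2+4\pi^3)$ and $Q=-60s^2$.

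**(E5)** Take $12:(0,0,1,1)$ on both sides, and $13:(0,1,0,1)$ in $A$.
$$\Omega=\begin{pmatrix}0&0&1&1\\1&0&2&1\\1&1&0&1\\2&1&1&0\end{pmatrix},\quad D=s\begin{pmatrix}0&0&1&-1\\1&0&-1&1\\1&-1&0&0\\-1&1&1&0\end{pmatrix}.$$
Here $Q_1=-s^2$.

In type I we have $\sum\varepsilon\le4$. No double is repeated, as that would require two vertices of degree three. Up to symmetry and splitting, there are four cases.

1. There are three heavy vertices. They are $c_1,c_2,c_3$ joined by a path, or $c_1,c_2,\rho_1$. Use (E1) or (E2), adding a general single if $|Z|=12$. This is allowed because no $D_v$ vanishes identically.
2. The heavy vertices are $c_1,c_2,\rho_1$ and one of $\rho_2,\rho_4$. In (E2), enlarge the first listed single to $12$, or the second to $14$. The new condition is $s=0$ or $2s=7t$.
3. The vertices $c_1,c_2,c_3$ are pairwise joined, and there is a fourth heavy vertex $v$. In (E3), $D_v$ determines $(s,t)$. So a single added at $v$, with vector near $\Omega_v$, can impose $t=2s$. On this line $Q_1<0$.
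4. The vertices $c_1,\dots,c_4$ are joined in a 4-cycle. Use (E4).

In type II, the heavy vertices are $c_1,\rho_2$ and, up to symmetry, $c_3$, all of degree two. Use (E5), splitting $13$ if needed.

In type III, one of $c_3,c_4$ and one of $\rho_3,\rho_4$ carry a second single. Start without these two singles, with $\Omega=1$ on $E$. Then $K$ consists of all circulations, and $Q_1=-2fs'$. Choose a circulation with $fs'>0$ and $f+s\ne0$. Two added singles can cut out the line that it spans.

Type IV has no admissible pattern with $|Z|\le|E|$. ∎

## 5. Algebraic boundaries

From now on we identify patterns that differ by a permutation of $[4]$. Four families of admissible patterns have a *partner*, obtained by changing the pieces in place.

- **(a)** $A$ has just four doubles, forming a 4-cycle, and $B$ has just four singles. Number those rows of $A$ by $1,\dots,4$. In the partner, $S_i$ becomes $\{i\}$, and the single $k$ of $B$ becomes $\{i:k\in S_i\}$.
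- **(b)** Apart from copies of $4$, the pieces are $23,13,12$ in $A$ and $1,2,3$ in $B$. In the partner these two lists are exchanged.
- **(c)** $Z$ has type II, the pieces at $c_1$ are $12$ and $13$, and $\rho_3$ is not heavy. In the partner, $12,13,3$ become $3,12,1$ in $A$, and $12,2,3$ become $23,3,12$ in $B$.
- **(d)** $Z$ has type III, and only $c_3,\rho_3$ are heavy. In the partner, $12$ and $4$ are exchanged on both sides.

**Proposition 5.1.** *Partners define the same variety $H_Z$. For $m,n\ge11$, no other pair of distinct admissible patterns does.*

*Proof of Theorem 2.4.* The first assertion follows from Proposition 3.2, Theorem 4.1 and Lemma 4.2.

Let $Z$ be admissible and $m,n\ge11$. Each side has at most nine pieces in type I and at most six otherwise. So Lemma 3.3 applies to a stable point. It gives a nonempty open set $W\subset\Lambda_Z$ of stable points whose products have no positive factorization. These products lie in $\partial\mathcal M$ by Lemma 2.1.

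The fibers of $W\to\partial\mathcal M$ have dimension at most $\dim\mathfrak g+1=17-|E|$. Hence the image has dimension at least $N-1$. By Lemma 4.2, its Zariski closure is $H_Z$ and is irreducible. Thus $H_Z$ is a component.

It remains to count. Give a collection of $a$ pieces in $A$ and $b$ pieces in $B$ the weight $\xi^a\eta^b$, divided by the factorials of the multiplicities of its pieces. Multiplying the coefficient by $a!\,b!$ counts its placements in $a$ given rows and $b$ given columns.

For type I, fix the values $\varepsilon(c_l)$, and let $\mu$ list the positive ones. Let $\xi^4w_\mu(\xi)$ be the total weight of the $A$-side. It is a sum over graphs of doubles, where a double may be repeated only between vertices of degree three. We find
$$\begin{aligned}
w_1&=\tfrac12\xi,\qquad w_2=\tfrac16\xi^2,& w_{11}&=\tfrac14\xi^2+\xi,\\
w_{21}&=\tfrac1{12}\xi^3+\tfrac12\xi^2,& w_{22}&=\tfrac1{36}\xi^4+\tfrac14\xi^3+\tfrac12\xi^2,\\
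w_{111}&=\tfrac18\xi^3+\tfrac32\xi^2+3\xi+1,& w_{211}&=\tfrac1{24}\xi^4+\tfrac23\xi^3+2\xi^2+\xi,\\
w_{221}&=\tfrac1{72}\xi^5+\tfrac7{24}\xi^4+\tfrac32\xi^3+2\xi^2+\tfrac12\xi,& w_{1111}&=\tfrac1{16}\xi^4+\tfrac32\xi^3+9\xi^2+14\xi+3,\\
w_{2111}&=\tfrac1{48}\xi^5+\tfrac58\xi^4+5\xi^3+\tfrac{35}3\xi^2+6\xi.
\end{aligned}$$
Now sum over the admissible positions of the heavy vertices, taking one from each transposed pair of shapes and giving the symmetric shape $(11;11)$ half weight. This gives
$$\begin{aligned}
h(\xi,\eta)={}&4(w_{111}-1)+12(w_{211}-\xi)+12w_{221}+w_{1111}+4w_{2111}\\
&+w_1(\eta)\,(12w_{11}+24w_{21}+12w_{22}+16w_{111}+48w_{211}+4w_{1111})\\
&+w_2(\eta)\,(12w_{11}+12w_{21}+16w_{111})\\
&+w_{11}(\eta)\,(15w_{11}+60w_{21}+24w_{111})-12\eta\,(\tfrac12\xi^2+2\xi+1).
\end{aligned}$$
The subtractions remove the forbidden triangles and the complementary doubles. Permutations of $[4]$ act freely, so
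$$\Phi_{\rm I}=\tfrac1{24}\xi^4\eta^4\big(h(\xi,\eta)+h(\eta,\xi)\big).$$

For type II, start from the degrees given by $12,1,3,4$ in $A$ and $12,2,3,4$ in $B$. One more zero in $A$ contributes $u(\xi)=\xi+2$ if it is at $c_3$ or $c_4$, and $\xi/2$ if it is at $c_1$. The admissible ways to put two more zeros in $A$ contribute $v(\xi)=\frac{13}{12}\xi^2+\frac92\xi$. Removing complementary doubles and dividing by the symmetry $3\leftrightarrow4$ gives
$$\Phi_{\rm II}=\tfrac12\xi^4\eta^4\Big(u(\xi)+u(\eta)+v(\xi)+v(\eta)+u(\xi)u(\eta)-2+\tfrac\xi2u(\eta)+\tfrac\eta2u(\xi)\Big).$$
In the same way,
$$\Phi_{\rm III}=\tfrac12\xi^3\eta^3\Big(\xi\eta+\tfrac7{12}\xi\eta(\xi+\eta)+\tfrac12(\xi^2+\eta^2)\Big),\qquad \Phi_{\rm IV}=\tfrac14\xi^3\eta^3(\xi+\eta).$$

By Proposition 5.1, $N_{ab}$ equals $a!\,b!$ times the coefficient of $\xi^a\eta^b$ in $\Phi_{\rm I}+\dots+\Phi_{\rm IV}$, minus the number of partner pairs. For $a\ge b$, such pairs occur only in the following sizes.

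| $(a,b)$ | Patterns | (a) | (b) | (c) | (d) |
|---|---:|---:|---:|---:|---:|
| (4,4) | 2,160 | 72 | 0 | 576 | 72 |
| (5,4) | 22,920 | 0 | 240 | 2,880 | 120 |
| (6,4) | 94,560 | 0 | 480 | 0 | 0 |
| (5,5) | 188,400 | 0 | 600 | 0 | 0 |

The result is Table 1. ∎

## 6. Irrational factorizations

Cohen and Rothblum [2] asked whether a rational matrix has the same nonnegative rank over $\mathbb Q$ as over $\mathbb R$. This holds when the real nonnegative rank is at most three [6, Corollary 4.6]. It fails in general [1, 10], and the example in [1] has nonnegative rank five. Shitov [9] asked about nonnegative rank four.

**Theorem 6.1.** *Some positive rational $10\times10$ matrix of rank four has a nonnegative factorization of size four over $\mathbb Q(\sqrt2)$, but none over $\mathbb Q$.*

*Proof.* For invertible $C$, impose eight linear equations on a matrix $\Omega$ with zero diagonal. Each column of $\Omega$ is orthogonal to the same column of $C$, and each row is orthogonal to the same row of $C^{-1}$.

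With $\pi$ as in (E4), take $C_0=I-\pi+\pi^2$, so that $3C_0^{-1}=I+2\pi+\pi^2-\pi^3$. The equations are independent, since the entries of $\Omega$ in the support of $\pi^3$ occur only in the row equations, one in each. They have the solution $\pi+\pi^2+3\pi^3$, which is positive off the diagonal. Both properties persist for $C$ near $C_0$.

The two real embeddings make $\mathbb Q(\sqrt2)$ dense in $\mathbb R^2$. Choose $G$ over this field near $I$, with conjugate $\bar G$ near $C_0$. Put $C=G^{-1}\bar G$, and fix a positive solution $\Omega$.

The row vectors vanishing on $Ge_l$ and $\bar Ge_l$ form a plane defined over $\mathbb Q$. Right multiplication by $G$ maps it onto the plane orthogonal to $e_l$ and $Ce_l$, which contains $\Omega_{c_l}$. Choose two rational vectors whose images are independent, are positive outside position $l$, and have $\Omega_{c_l}$ as a positive combination. These give eight rows of a rational matrix $A_0$. Dually, the rows of $G^{-1}$ and $\bar G^{-1}$ give eight columns of a rational matrix $B_0$.

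The pair $(A_0G,G^{-1}B_0)$ has two singles at each vertex and a positive stress. A nonzero $D\in K$ would give a linear dependence among the eight equations, so $K=0$.

Append two rational rows and two rational columns whose images are positive and close to the unit vectors of Lemma 3.3. Then $A_0B_0$ has only one nonnegative factorization, up to scaling and permutation. No column of $A_0G$ is a multiple of a rational vector, for otherwise $Ce_l$ would be a multiple of $e_l$. ∎

Deleting a column lowers the rational nonnegative rank by at most one. So some submatrix has rational nonnegative rank exactly five. By [6, Corollary 4.6], its real nonnegative rank is four, as asked in [9].

## Appendix A: Proofs

*Proof of Lemma 2.1.* Multiplication is a submersion onto $\mathcal V$ at pairs of rank four, so positive factorizations give interior points. Conversely, let $P$ be interior, and let $J$ denote all-ones matrices. For small $\delta>0$ we have $(I-\delta J)P(I-\delta J)\in\mathcal M$. As $(I-\delta J)^{-1}>0$, this gives a positive factorization of $P$.

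The set $\mathcal M$ is closed, and it is the closure of its interior. Near a matrix of rank $s$, Schur complements identify $\mathcal V$ with a ball times the cone of $(m-s)\times(n-s)$ matrices of rank $\le4-s$. Since $m,n\ge5$, those of rank exactly $4-s$ form a connected set. So each point of $\partial\mathcal M$ has small neighborhoods whose rank four part is a connected manifold separated by $\partial\mathcal M$. Hence $\partial\mathcal M$ has dimension $N-1$ at every point.

The hypersurface $\{p_{ij}=0\}$ is the image of an irreducible quadric. Take a rank four pair with $a_i=e_1$, $b_j=e_2$ and all other entries positive. Any nearby pair with $a_i\cdot b_j=0$ is brought to the same form by some $G$ near $I$. So $\partial\mathcal M$ contains an open piece of this hypersurface. ∎

*Proof of Lemma 2.2.* Suppose some vertex, say $c_4$, meets no edge of $E$. Then $4$ lies in no piece of $A$ and in every piece of $B$. A piece of $A$ covers an edge in one of the first three rows, say row $1$. So $14$ occurs in $B$.

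As $23$ is then forbidden in $A$, the edges $(1,2)$ and $(1,3)$ force the singles $2$ and $3$. These force $34$ and $24$ in $B$. Hence $A$ has no doubles, it has the single $1$, and the type is IV.

Otherwise every vertex carries a piece. If $(k,l)\notin E$, all pieces at $c_l$ and $\rho_k$ equal $kl$. Suppose $(1,2)$ and $(k,l)$ are both missing. Then $kl\ne34$ by balance, so a piece $kl$ sits at $\rho_1$ or $c_2$, and $kl=12$. Finally, only singles can cover $(1,3),(1,4)$ from the side of $A$, or $(3,2),(4,2)$ from the side of $B$. ∎

*Proof of Lemma 3.1.* (1) Suppose $x_i\neq0$ and $\operatorname{supp}a_i=\{k\}$. Then row $k$ of $\Omega$ is nonzero, so some $Y_{kj}>0$. This gives $b_{kj}=0$ and $p_{ij}=0$, a contradiction. The same argument applies to $B$. Thus nonzero rows and columns of $\Omega$ have at least two nonzero entries.

If columns $3$ and $4$ vanish, then so do rows $1$ and $2$. Then some $a_i$ is supported on $34$ and some $b_j$ on $12$, again contradicting $AB>0$.

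(2) A dependence is a matrix $D$ supported on $\operatorname{supp}\Omega$ with the following property. On the rectangle supporting any term $a_ix_i^T$ or $y_jb_j^T$, the block of $D$ is annihilated on the left and right by the two factors. So $D$ vanishes on each rectangle with a side of length one. The other rectangles are faces, on which $D$ is zero or nowhere zero. No face comes from both $A$ and $B$, because $AB>0$.

If $D$ is nonzero on an edge, then one face through it comes from $A$ and the other from $B$. Then $D$ is nonzero on all three edges at an endpoint. The three faces there would pairwise come from different sides, which is impossible. ∎

*Proof of Proposition 3.2.* By Lemma 2.1, $H\cap\partial\mathcal M$ contains a semialgebraic manifold $\Sigma$ of dimension $N-1$, consisting of positive matrices of rank four, near which $\mathcal M$ is one closed side of $\Sigma$. For $P\in\Sigma$, choose semialgebraically an inner normal $R$ and a nonnegative factorization $(A,B)$ with the fewest zeros. After shrinking $\Sigma$, these choices are smooth and the zero pattern $Z$ is constant.

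For every nonnegative factorization of $P$, first-order optimality shows that $X=RB^T$, $Y=A^TR$ give an equilibrium with $\Omega\ne0$. Any $Z$-stress defines the linear form $\dot AB+A\dot B\mapsto\langle X,\dot A\rangle+\langle Y,\dot B\rangle$ on $T_P\mathcal V$. This form vanishes on $T_P\Sigma$. So the $Z$-stress is unique up to scale.

Suppose $(k,l)$ is covered by only one side. Then $G=I+te_ke_l^T$, for small $t$ of suitable sign, gives a nonnegative factorization with fewer zeros. So both sides cover the same set $E$.

Let $P$ vary, scale the stress, and apply (3.1) with $G\in\mathfrak g$ near $I$. This gives a manifold $W$ of equilibria of dimension $N+\dim\mathfrak g=4(m+n)-|E|$. Shrink $W$ so that all supports are constant. Put $E'=\operatorname{supp}\Omega$, and let $w$ be the number of positions of $Z$ with zero multiplier. Lemma 3.1(2) gives $\dim W\le4(m+n)-w-|E'|$. Hence $w\le|E\setminus E'|$.

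An edge of $E\setminus E'$ forces a zero multiplier at each endpoint. So this graph has at least as many edges as vertices. If it is nonempty, it contains a cycle. Then two columns of $\Omega$ have at most one nonzero entry, contradicting Lemma 3.1(1). Thus $w=0$, the pattern is balanced by the same lemma, and $W$ is open in $\Lambda_Z$.

Let $D\in K$ and $G=\exp(tD+t^2D')$. The $Z$-entries of $(AG,G^{-1}B)$ are
$$t^2\big[(AD',-D'B)+\tfrac12(AD^2,D^2B)\big]\big|_Z+O(t^3).$$
As $D'$ varies, the bracket runs through all vectors whose pairing with the stress is $Q(D)$. If $Q(D)>0$, it can be made positive, contradicting Lemma 2.1. So $Q\le0$ on $K$.

If $Q(D)=0$, then $D$ lies in the radical of $Q|_K$. So $D^T\Omega+\Omega D^T$ is orthogonal to $K$. On $E$ it therefore equals $\dot YB^T-A^T\dot X$ for some $(\dot X,\dot Y)$ supported on $Z$. This says that $(AD,-DB,\dot X,\dot Y)$ is tangent to $\Lambda_Z$, hence to $W$. It does not move $P$, so the construction of $W$ gives $D\in\mathfrak g\cap\mathbb R^E=0$. ∎

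*Proof of Lemma 3.3.* We first claim that, for $G$ near $I$, nonnegativity of $z=(AG,G^{-1}B)|_Z$ forces $G\in\mathfrak g$. This holds uniformly for points of $\Lambda_Z$ whose pieces have vectors and multipliers near the given ones.

Write $G=C(I+D)$ with $C\in\mathfrak g$ and $D\in\mathbb R^E$, and absorb $C$ into the point. If the claim fails, it fails along a sequence of nonzero $D\to0$. The pairing of $z\ge0$ with the positive stress is
$$\langle\Omega,G+G^{-1}\rangle=Q(D)+O(|D|^3).$$
Hence $z=O(|D|^2)$. Any limit of $D/|D|$ then lies in $K$ and has $Q\ge0$, a contradiction.

Now insert the unit vectors, and let $(AG,G^{-1}B)$ be nonnegative. For $s=4$, use all four on each side. Then $G\ge0$ and $G^{-1}\ge0$, so $G$ is monomial.

For $s=2$, use rows $e_1,e_2$ and columns $e_3,e_4$. Both factors have rank four by (2.1). Rows $1,2$ of $G$ and columns $3,4$ of $G^{-1}$ are nonnegative and mutually orthogonal. So after a permutation
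$$G=\begin{pmatrix}G_1&0\\ *&G_2\end{pmatrix},\qquad G_1\ge0,\quad G_2^{-1}\ge0.$$
We also have $G^{-1}\Omega^T=G^{-1}BY^T\ge0$ and $\Omega^TG=X^TAG\ge0$. Their diagonal blocks give $G_1^{-1}\ge0$ and $G_2\ge0$. So up to a monomial matrix, $G=I+D$ with $D$ in the lower left block. Since $D^2=0$, every $I+tD$ with $0\le t\le1$ gives a nonnegative factorization. The claim forces $D=0$.

In both cases the modified matrix has a unique nonnegative factorization up to monomial matrices. Normalize the column sums of left factors. By compactness, every nonnegative factorization of a nearby matrix is close to this one, up to permutation. The claim finishes the proof. ∎

*Proof of Lemma 4.2.* Call a vertex *bare* if it carries pieces but no single. If an edge has a single at an endpoint, its equation in (2.1) can be solved for an entry of that single's vector. That entry occurs in no other equation. If this holds for every edge of $E$, then $\Lambda_Z$ is open in the graph of a rational map, so its Zariski closure is irreducible.

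*Type I.* Both vertices of a double are heavy, and a bare vertex carries two distinct doubles. Since $\sum\varepsilon\le5$, we may assume that at most two $\rho_k$ are heavy. Then each $\rho_k$ carries a single.

Choose the vectors and multipliers of $A$ freely. Choose those of $B$ freely, with small multipliers, except for one single at each $\rho_k$. Solving (2.1) for these four singles gives a point of $\Lambda_Z$.

For general choices the vectors at each vertex are independent. So $\varepsilon(v)=2$ imposes $F_v=0$, while $\varepsilon(v)=1$ confines $F_v$ to a line in the plane of vectors with sum zero. We claim that these lines can be varied independently.

Two singles at $v$ can give any line, whatever $\Omega_v$ is. A double with nonzero entries $\alpha_p,\alpha_q$ gives the condition
$$\alpha_p\,(F_v)_p/(\Omega_v)_p+\alpha_q\,(F_v)_q/(\Omega_v)_q=0. \tag{A.1}$$
On the side of $A$, this varies with the multipliers at $v$ alone. On the side of $B$, the vector of the double is free.

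So only a double of $B$ with $\varepsilon=1$ at both ends needs attention. Its two lines are related by the cross-ratio of $\Omega$ on its face. Here $\sum_l\varepsilon(c_l)\le3$, and the two vertices $c_l$ on that face are not joined. One of them therefore carries at most one double. At this vertex, one edge of the face is covered from the side of $A$ by singles only. Changing $\Omega$ on that edge changes the cross-ratio, and the line at $c_l$ can be kept fixed. This proves the claim.

Rado's theorem [8] says that a list of subspaces has linearly independent representatives if any $k$ of them span dimension at least $k$. So it suffices to check, for each nonempty vertex set $U$, that
$$\sum_{v\in U}\varepsilon(v)\le5-\dim\{\text{circulations avoiding }U\}.$$
The right side is $2$ for one vertex and $3$ for two adjacent vertices, and admissibility gives the inequality. Any other $U$ contains two nonadjacent vertices. Deleting them leaves one cycle, a face or a hexagon, and by admissibility it has a heavy vertex. If $U$ avoids this cycle, the left side is at most $4$. Otherwise the right side is $5$.

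*Types II and III.* In type II we have $\varepsilon(c_1),\varepsilon(\rho_2)\ge1$ and $\sum\varepsilon\le4$. So each side has at most one double other than $12$. If both sides have one, then $c_1$ and $\rho_2$ are bare. Only in this case does an edge, namely $(2,1)$, lack a single at both ends. We solve its equation first, for an entry of a double, and irreducibility follows as before.

For existence in both types, let each double $12$ contribute $2$ on every edge it covers, and let every other double contribute $1$. Positive singles make up the differences. At a general point the vectors at each vertex are again independent.

In type II, the doubles $12$ impose $g=-tf$ and $g'=-t'f'$ on (4.1). In general $t,t'\ne1$, because $c_1$ and $\rho_2$ carry pieces other than $12$. What remains is a plane with coordinates $(f,s)$. It maps isomorphically to the plane of values of $F_v$ for each $v\in\{c_3,c_4,\rho_3,\rho_4\}$.

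At most two conditions are left. If $12$ is repeated, they are $f=s=0$ or $f'=s'=0$. Otherwise at most one is at $c_1$ or $\rho_2$, and it is equivalent to $f=0$. The others are at $c_3,c_4,\rho_3,\rho_4$, and each such vertex imposes $F_v=0$ or a line.

These lines vary independently with $t,t'$ fixed. For two singles this is clear. By (A.1), we can vary $\Omega_{43}$ for $13$ in $A$ or $24$ in $B$, and $\Omega_{34}$ for $14$ in $A$ or $23$ in $B$. Balance prevents two doubles from using the same entry. So the conditions are independent in general.

In type III the only relation is $f+s+f'+s'=0$. There are one or two general conditions on $(f,s)$, one or two on $(f',s')$, and at most three in all. These are independent.

*Type IV.* Choose the side of $B$ freely and solve for singles of $A$. The three vectors at $\rho_4$ are independent, which leaves only the hexagon. A general second single excludes it. ∎

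*Proof of Proposition 5.1.* If $\rho_k$ is not heavy, the vector of its piece is proportional to $\Omega_{\rho_k}=\sum_ia_{ik}x_i$. Apply (3.1) to a general point of $\Lambda_Z$, taking the following columns for $G$:

- (a) the four nonzero $x_i$;
- (b) the $x_i$ of $23,13,12$, followed by $e_4$;
- (c) $e_3,e_1,x,e_4$, where $x$ is the multiplier vector of $12$ in $A$;
- (d) $e_4,z,e_3,x$, with $x$ as in (c), where $z\in\operatorname{span}(e_1,e_2)$ is nonzero and orthogonal to the multiplier vector of $12$ in $B$.

In (d) we have $\Omega^Tz=0$, so $z$ is orthogonal to the vector of the single $4$ in $A$. In each case the result is a pair in $L_{Z'}$ with a $Z'$-stress, where $Z'$ is the partner. The multipliers of its singles are nonzero, so it lies on the rational graph that contains $\Lambda_{Z'}$. Thus $H_Z\subseteq H_{Z'}$. The reverse inclusion follows by symmetry.

Now let $m,n\ge11$. The proof of Theorem 2.4 shows, without using this proposition, that $H_Z$ is an irreducible hypersurface. At a general point the stress spans its conormal line. So $H_Z$ determines the zero patterns of $AX^T$, $Y^TB$ and $XY$, which are invariant under (3.1). It also determines which $x_i$, and which $y_j$, are proportional. Hence it determines

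- all containments among the $S_i$ and among the $T_j$;
- which $S_i$ meet which $T_j$;
- whether a repeated piece is a single or a double.

These data give the type. Only type I has four distinct minimal pieces on one side. Among the others, only type II has a strict containment of pieces. Type IV has seven pieces and type III has more.

Type IV is determined by the intersections. In type III, intersections match the distinct pieces in three pairs, and we must identify the pair $12$. This is ambiguous only when two pairs consist of unrepeated pieces, which is case (d).

In type II, the minimal pieces are $3$, $4$ and one more on each side, say $S_0$ and $T_0$. Once these two are identified, the data determine $Z$. If neither $c_1$ nor $\rho_2$ is bare, they are the minimal pieces that meet no minimal piece of the other side.

Otherwise the minimal pieces are matched in three pairs, and each side has one nonminimal piece, lying over one pair. If both vertices are bare, these lie over the same pair, and $T_0$ is the other minimal piece that meets the nonminimal piece of $A$. If exactly one is bare, they lie over different pairs, one of which is $(S_0,T_0)$. Both choices are possible only if the piece that would become the minimal double $12$ is unrepeated. This is case (c).

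In type I, each pattern has all four singles on some side, and the data determine it once that side is known. So let $Z\ne Z'$ have the same data, where $Z$ has all four singles only in $B$, and $Z'$ only in $A$.

Then $Z$ has four distinct minimal pieces in $A$, none of them a repeated double. They are the singles and the doubles joining two bare vertices. So there are as many such doubles as bare vertices, and they form a 4-cycle or a triangle. The same holds for $Z'$ in $B$, and the intersections of minimal pieces show that the shape is the same.

For a 4-cycle, each side has just four pieces, and we are in case (a). For a triangle, its three pieces are comparable to no other piece. In $Z'$ they are therefore singles at vertices of degree one, so all remaining pieces of $A$ are equal. The same argument applies to $B$, and we are in case (b). ∎
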